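\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\theorembodyfont{\rmfamily}
\newtheorem{claim}{}[section]
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ep}{\epsilon}
\newcommand{\w}{\wedge}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{Schubert Derivations via a Companion Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gatto's theorem identifies the classical and the small quantum cohomology of $G_k(\CC^n)$ with rings of operators on a $k$-th exterior power. We prove it, over the integers, from the multiplicativity of the determinant and a comparison of ranks. The proof uses no Pieri or Giambelli formula, no symmetric functions and no presentation of either ring.
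\end{abstract}

\section{Introduction}

This note gives a short proof of the main theorem of~\cite{Ga}. The idea is already visible on $G_2(\CC^4)$. Let $c_1,c_2$ be the Chern classes of the tautological subbundle. Divide $1,X,X^2,X^3$ by $X^2+c_1X+c_2$ and write the four remainders as columns:
\[
\begin{pmatrix}1&0&-c_2&c_1c_2\\ 0&1&-c_1&c_1^2-c_2\end{pmatrix}.
\]
The $2\times2$ minors are $1,\ -c_1,\ c_1^2-c_2,\ c_2,\ -c_1c_2,\ c_2^2$, and these are the six Schubert classes. So taking determinants of remainders maps $\bw^2\ZZ^4$ isomorphically onto $H^*(G_2(\CC^4))$.

In general, let $X$ be the shift $\ep^i\mapsto\ep^{i+1}$ of a free module $M$ with basis $\ep^1,\ldots,\ep^n$, where $\ep^{n+1}=z\ep^1$ and $z$ is either $0$ or an indeterminate. The {\em Schubert derivation} $D_t=\sum D_ht^h$ applies $(1-tX)^{-1}$ to each factor of a wedge product. The theorem (\cite[Theorem~2.9]{Ga}, Theorem~\ref{main} below) says that {\em the ring generated by the $D_h$ on $\bw^kM$ is the cohomology ring of $G_k(\CC^n)$ in the first case, and its small quantum cohomology ring in the second}.

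The reason is the following. On remainders, $X$ acts by a $k\times k$ companion matrix $C$. Hence $D_t$ multiplies every determinant of remainders by $\det(1-tC)^{-1}$, a series whose first coefficients are the special Schubert classes. These classes generate the ring, so the determinant map is onto, and it is then bijective because the ranks agree. This is Proposition~\ref{det}. The quantum case needs only one more fact, namely that a certain line in the grassmannian is unique (Lemma~\ref{whitney}).

The proof in~\cite{Ga} computes the matrix of each $D_h$, by an induction on $k$ and two sign-reversing involutions, and compares it with Pieri's formula and with Bertram's quantum Pieri formula~\cite{Be}. Neither the computation nor these two theorems enter our proof. For completeness we recover the matrices afterwards, by one column reduction (Proposition~\ref{pieri}). Bertram's formula is quoted only in~\ref{basis}, to check the additional fact that our isomorphism matches the same two bases as in~\cite{Ga}.

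Several other approaches are known. Gatto and Santiago~\cite{GS} go through Pieri's and Giambelli's formulas to a presentation of the ring of operators; see also~\cite{CGS}. Golyshev and Manivel~\cite{GM} and Anderson and Nigro~\cite{AN} relate the theorem to the geometric Satake correspondence. Korff and Vasilev~\cite{KV} obtain an equivariant quantum version from Mihalcea's characterization of that ring by its Chevalley rule.

The closest work is that of Laksov and Thorup~\cite{LT1,LT2}. The view of $\bw^kM$ as a module of rank one over a ring in which a polynomial acquires a factor of degree $k$ is theirs. They develop it with symmetric polynomials, residues, a determinantal formula and splitting algebras. Reducing the columns of a determinant modulo a generic equation, and the link between Hasse--Schmidt derivations and characteristic polynomials, occur in work of Gatto and Scherbak~\cite{GSc1,GSc2}. Lemma~\ref{whitney} and the line count that proves it go back to Witten~\cite{Wi} and to Siebert and Tian~\cite{ST}. The isomorphism itself is also known, being inverse to the Poincar\'e isomorphism of~\cite{GS}. What this note adds is to construct it directly with values in the cohomology ring, where its bijectivity can be seen without computing it on a basis.

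\section{Schubert Derivations and Determinants}

\begin{claim}\label{setup}
Let $A$ be a commutative ring, $z\in A$ and $M:=A[X]/(X^n-z)$. For $i\geq1$ let $\ep^i$ be the class of $X^{i-1}$. Then $\ep^1,\ldots,\ep^n$ is an $A$-basis of $M$ and $\ep^{i+n}=z\ep^i$. Exterior powers are taken over $A$. There are two cases of interest:
\begin{itemize}
\item the {\em classical case}, $A=\ZZ$ and $z=0$, where we write $M=M_n$;
\item the {\em quantum case}, $A=\ZZ[z]$ with $z$ an indeterminate, where we write $M=M_n[z]$.
\end{itemize}
In~\cite{Ga} both $z$ and the quantum parameter are called $q$. We assume $0<k<n$: for $k=0,n$ the grassmannian is a point, $\bw^kM=A$, and there is nothing to prove.
\end{claim}

\begin{claim}{\bf Definition.} {\em The {\em Schubert derivation} is the $A$-algebra homomorphism $D_t=\sum_{h\geq0}D_ht^h:\bw M\to(\bw M)[[t]]$ such that
\[
D_tm=(1-tX)^{-1}m\quad(m\in M),\qquad\text{that is,}\qquad D_t\ep^i=\sum_{h\geq0}\ep^{i+h}t^h .
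\]
The $A$-subalgebra of ${\rm End}_A(\bw^kM)$ generated by all the $D_h$ is denoted by $A[D]$.}
\end{claim}

It exists because $D_tm\w D_tm=0$. In~\cite{Ga} the same formula is used on the free $\ZZ$-module of infinite rank, which is $\ZZ[X]$, and the $D_h$ are carried to $\bw^kM$ by the map induced by $\ZZ[X]\to M$. The latter commutes with $X$, so the resulting operators are the ones just defined.

\begin{claim}\label{det}{\bf Proposition.} {\em Let $R$ be a commutative $A$-algebra which is free of rank $\binom nk$ as an $A$-module. Suppose that two polynomials
\[
c(t)=1+c_1t+\cdots+c_kt^k,\qquad \sigma(t)=1+\sigma_1t+\cdots+\sigma_{n-k}t^{n-k}
\]
in $R[t]$ satisfy
\begin{equation}\label{eq:fact}
c(t)\,\sigma(t)=1-zt^n,
\end{equation}
and that the $\sigma_i$ generate $R$ as an $A$-algebra. Then there is an $A$-linear bijection $\varphi:\bw^kM\to R$ such that
\begin{equation}\label{eq:phi}
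\varphi(\ep^1\w\cdots\w\ep^k)=1,\qquad \varphi(D_t\alpha)=c(t)^{-1}\varphi(\alpha)\quad(\alpha\in\bw^kM),
\end{equation}
where $\varphi$ is applied to power series coefficientwise. Moreover $\sigma_i\mapsto D_i$, $1\leq i\leq n-k$, defines an isomorphism of $A$-algebras $R\to A[D]$.}
\end{claim}

\proof
Put $p:=X^k+c_1X^{k-1}+\cdots+c_k$. Reversing the polynomials in~(\ref{eq:fact}) shows that $p$ divides $X^n-z$ in $R[X]$. So reduction modulo $p$ is a well defined $A$-linear map
\[
M\longrightarrow R[X]/(p)\cong R^k,\qquad m\longmapsto\overline m,
\]
where coordinates are taken in the basis $1,X,\ldots,X^{k-1}$. Define
\[
\varphi(m_1\w\cdots\w m_k):=\det(\overline m_1,\ldots,\overline m_k).
\]
Then $\varphi(\ep^1\w\cdots\w\ep^k)$ is the determinant of the identity matrix. Multiplication by $X$ on $R[X]/(p)$ is given by the companion matrix $C$ of $p$. Its characteristic polynomial is $p$, so $\det(1-tC)=c(t)$. Therefore
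\begin{align*}
\varphi\bigl(D_t(m_1\w\cdots\w m_k)\bigr)
&=\det\bigl((1-tC)^{-1}\overline m_1,\ldots,(1-tC)^{-1}\overline m_k\bigr)\\
&=c(t)^{-1}\varphi(m_1\w\cdots\w m_k),
\end{align*}
which proves~(\ref{eq:phi}).

Write $c(t)^{-1}=\sum s_ht^h$, so that $\varphi(D_h\alpha)=s_h\varphi(\alpha)$. Reading~(\ref{eq:fact}) modulo $t^n$ gives $s_i=\sigma_i$ for $1\leq i\leq n-k$. The image of $\varphi$ is thus an $A$-submodule which contains $1$ and is stable under multiplication by the generators $\sigma_i$. Hence $\varphi$ is onto. Both modules are free of rank $\binom nk$, so the matrix of $\varphi$ is square and has a right inverse. Its determinant is then a unit, and $\varphi$ is bijective.

If $\bw^kM$ is identified with $R$ through $\varphi$, each $D_h$ becomes multiplication by $s_h$. The $s_h$ generate $R$, so $A[D]$ becomes the algebra of all multiplications by elements of $R$, which is $R$ itself.
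\qed

\begin{claim}\label{geom}
Let $G:=G_k(\CC^n)$, with tautological subbundle $S$ and quotient bundle $Q$. Put $c_i:=c_i(S)$ and $\sigma_i:=c_i(Q)$; the $\sigma_i$ are the special Schubert classes. Cohomology has integer coefficients and is graded by complex codimension. We use the following foundational facts.

(a) The group $H^*(G)$ is free of rank $\binom nk$, and the $\sigma_i$ generate it as a ring. The classes $\sigma_{n-k}$ and $(-1)^kc_k$ are those of the Schubert varieties $\{V\supset L\}$ and $\{V\subset H\}$, where $L,H\subset\CC^n$ have dimensions $1$ and $n-1$ (see~\cite[\S14.7]{Fu}).

(b) The small quantum cohomology ring $QH^*(G)$ is the module $H^*(G)\otimes\ZZ[q]$ with a product $*$ that makes it a commutative, associative, graded $\ZZ[q]$-algebra, where $\deg q=n$. Modulo $q$, the product $*$ is the cup product. If $\alpha,\beta$ are the classes of two Schubert varieties whose codimensions add up to $n$, then by definition $\alpha*\beta=\alpha\cup\beta+Nq$. Here $N$ is the number of lines in $G$ which pass through a general point and meet general translates of the two varieties (see~\cite[\S2]{Bu}).
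\end{claim}

\begin{claim}\label{whitney}{\bf Lemma.} {\em One has $c(t)\sigma(t)=1$ in $H^*(G)[t]$, and $c(t)*\sigma(t)=1+(-1)^kq\,t^n$ in $QH^*(G)[t]$.}
\end{claim}

\proof
The first identity is Whitney's formula. In degrees less than $n$ no multiple of $q$ can occur, so for the second it remains to show that $N=1$ for the classes $(-1)^kc_k$ and $\sigma_{n-k}$.

A line in $G$ is a pencil $\{V:U\subset V\subset U'\}$ with $\dim U=k-1$ and $\dim U'=k+1$. Let $W\in G$, $H$ and $L$ be general. If a line through $W$ has a member contained in $H$, then $U\subset W\cap H$. If it has a member containing $L$, then $U'\supset W+L$. By dimension, both inclusions are equalities. Conversely, the pencil with $U=W\cap H$ and $U'=W+L$ contains $W$, $U'\cap H$ and $U+L$. Thus $N=1$.
\qed

\begin{claim}\label{main}{\bf Theorem} (Gatto). {\em There are ring isomorphisms
\begin{align*}
H^*(G)&\longrightarrow\ZZ[D]\subset{\rm End}_{\ZZ}(\bw^kM_n),&&\sigma_i\mapsto D_i,\\
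QH^*(G)&\longrightarrow\ZZ[z][D]\subset{\rm End}_{\ZZ[z]}(\bw^kM_n[z]),&&\sigma_i\mapsto D_i,\quad q\mapsto(-1)^{k-1}z,
\end{align*}
where $1\leq i\leq n-k$. In particular both rings of operators are commutative.}
\end{claim}

\proof
Apply Proposition~\ref{det} to $R=H^*(G)$ in the classical case. In the quantum case apply it to $R=QH^*(G)$, on which $z$ acts as $(-1)^{k-1}q$. The rank is $\binom nk$ by~\ref{geom}, and~(\ref{eq:fact}) is Lemma~\ref{whitney}. The $\sigma_i$ generate $H^*(G)=QH^*(G)/(q)$, so by induction on the degree they generate $QH^*(G)$ over $\ZZ[q]$.
\qed

Since $c(t)^{-1}=\sigma(t)/(1-zt^n)$, the proof also determines the remaining operators on $\bw^kM$: one has $D_h=0$ for $n-k<h<n$, and $D_{h+n}=zD_h$ for all $h\geq0$.

The rest of the note is not needed for the theorem. It recovers the explicit formulas of~\cite{Ga}. For a sequence $J=(j_1,\ldots,j_k)$ of positive integers, put $\ep^J:=\ep^{j_1}\w\cdots\w\ep^{j_k}$ and $|J|:=\sum j_a$.

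\begin{claim}\label{pieri}{\bf Proposition.} {\em Let $I=(i_1,\ldots,i_k)$ with $1\leq i_1<\cdots<i_k\leq n$, and set $i_{k+1}:=i_1+n$. Then
\begin{equation}\label{eq:pieri}
(1-zt^n)\,D_t\ep^I=\sum_J\ep^J\,t^{|J|-|I|},
\end{equation}
where $J$ runs over the sequences with $i_a\leq j_a<i_{a+1}$ for $1\leq a\leq k$.}
\end{claim}

\proof
Let $u_a:=t^{i_a}D_t\ep^{i_a}=\sum_{j\geq i_a}\ep^jt^j$, so that $u_{k+1}=zt^nu_1$. The right side of~(\ref{eq:pieri}), multiplied by $t^{|I|}$, is the expansion of
\[
(u_1-u_2)\w(u_2-u_3)\w\cdots\w(u_k-u_{k+1}).
\]
Adding to each factor all the later ones turns this into
\[
(u_1-zt^nu_1)\w(u_2-zt^nu_1)\w\cdots\w(u_k-zt^nu_1)=(1-zt^n)\,u_1\w\cdots\w u_k,
\]
which is the left side multiplied by $t^{|I|}$.
\qed

This is a cyclic form of the column reduction familiar from the branching rule for Schur polynomials; compare the treatment of interlacing on a circle in~\cite[\S5]{MOW}.

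For $h<n$, formula~(\ref{eq:pieri}) says that $D_h\ep^I$ is the sum of those $\ep^J$ with $|J|=|I|+h$. With $z=0$ and $n$ large, this is \cite[Theorem~2.4]{Ga}. In general the terms with $j_k\leq n$ are basis vectors, and the others are
\begin{equation}\label{eq:wrap}
\ep^J=(-1)^{k-1}z\;\ep^{j_k-n}\w\ep^{j_1}\w\cdots\w\ep^{j_{k-1}} .
\end{equation}
This gives \cite[Corollary~2.7]{Ga} for $h<n$. (The value $h=n$ must be excluded from the quantum formula there, because $D_n$ is multiplication by $z$.)

\begin{claim}\label{basis}
Let us check that $\varphi(\ep^I)$ is the Schubert class $\sigma_\lambda$, where $\lambda=(i_k-k,\ldots,i_1-1)$. For this we quote, as~\cite{Ga} does, Bertram's formula (\cite{Be}, \cite[Theorem~1]{Bu}), which for $q=0$ is Pieri's. It states that $\sigma_h*\sigma_\lambda=\sum\sigma_\mu+q\sum\sigma_\nu$ for $1\leq h\leq n-k$, the sums being over the partitions with $|\mu|=|\nu|+n=|\lambda|+h$ and
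\begin{gather*}
n-k\geq\mu_1\geq\lambda_1\geq\cdots\geq\mu_k\geq\lambda_k,\\
\lambda_1-1\geq\nu_1\geq\lambda_2-1\geq\cdots\geq\lambda_k-1\geq\nu_k\geq0 .
\end{gather*}
In terms of $j_a=\mu_{k+1-a}+a$ and $l_a=\nu_{k+1-a}+a$, the inequalities become
\[
i_1\leq j_1<i_2\leq\cdots<i_k\leq j_k\leq n,\qquad
1\leq l_1<i_1\leq l_2<\cdots\leq l_k<i_k .
\]
The first chain describes the terms of~(\ref{eq:pieri}) with $j_k\leq n$. The second describes the terms~(\ref{eq:wrap}), through $(l_1,\ldots,l_k)=(j_k-n,j_1,\ldots,j_{k-1})$. So the $A$-linear map $\psi:\ep^I\mapsto\sigma_\lambda$ satisfies $\psi(D_h\alpha)=\sigma_h*\psi(\alpha)$ for $1\leq h\leq n-k$. Then $\psi\varphi^{-1}$ is an $R$-linear endomorphism of $R$ fixing $1$, and $\psi=\varphi$.
\end{claim}

\begin{claim}{\bf Example.} For $k=2$, $n=4$ and $I=(2,4)$, formula~(\ref{eq:pieri}) reads
\begin{align*}
(1-zt^4)\,D_t(\ep^2\w\ep^4)&=(\ep^2+\ep^3t)\w(\ep^4+z\ep^1t)\\
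&=\ep^2\w\ep^4+(\ep^3\w\ep^4-z\,\ep^1\w\ep^2)\,t-z\,\ep^1\w\ep^3\,t^2 .
\end{align*}
Here $z=-q$, so applying $\varphi$ gives $\sigma_1*\sigma_{21}=\sigma_{22}+q$ and $\sigma_2*\sigma_{21}=q\sigma_1$.
\end{claim}

\end{document}
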